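# Global asymptotic stability of singular solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-defocusing nonlinear Schrödinger equation has finite-norm solitons with a power singularity at the center, in one dimension (1D) with the septimal term and in two dimensions (2D) with the quintic term. Their stability was inferred from a conjectured criterion and from simulations in which the phase at the center is prescribed. In that setting we prove that every solution with finite energy relative to the soliton splits, at large times, into the soliton and a free dispersive wave. No smallness, symmetry, or weighted decay of the input is assumed. The result also holds for all higher powers. The proof combines a virial inequality for perturbations of arbitrary size, an interaction Morawetz estimate and, in 2D, a maximum principle for the axially symmetric part of the radiation.

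## I. Introduction

A uniform repulsive medium supports no regular bright solitons. Sakaguchi and Malomed [1] pointed out that it can support singular ones with a finite norm (see also the review [2]). The underlying equation is

$$iu_t=-\Delta u+f(u),\qquad f(u)=|u|^{p-1}u,\qquad x\in\mathbb R^d\setminus\{0\}.\tag{1}$$

With $r=|x|$ and $\alpha=2/(p-1)$, the soliton is $u=e^{it}U(r)$, where $U>0$ vanishes at infinity and

$$\Delta U=U+U^p,\qquad r^2U^{p-1}\to\alpha(\alpha+2-d)\quad(r\to0).\tag{2}$$

The substitution $u\mapsto k^{1/(p-1)}u(kz,\sqrt{2k}\,x)$ restores the notation of Ref. [1], with any propagation constant $k>0$. The 1D and 2D models treated there are $(d,p)=(1,7)$ and $(2,5)$.

In Ref. [1], stability was supported by the conjectured anti-Vakhitov–Kolokolov criterion and by simulations, in which the field next to the origin was held equal to that of the soliton. In one 1D run, a strongly mismatched input relaxed to the soliton. Our objective is to prove that such relaxation always occurs.

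Write $u=e^{it}(U+v)$, so that

$$iv_t=-\Delta v+v+f(U+v)-f(U).\tag{3}$$

The continuum counterpart of the condition imposed in the simulations is $v\in\mathcal H$, where

$$\mathcal H=\{v\in H^1(\mathbb R^d):v/r\in L^2\},\qquad \|v\|_{\mathcal H}^2=\|v\|_{H^1}^2+\|v/r\|_2^2 .$$

In 1D this means $v\in H^1$ and $v(0)=0$. The energy of $U$ is infinite, but the relative energy is finite on $\mathcal H$:

$$E(v)=\int\left(|\nabla v|^2+|v|^2+G\right)dx,\qquad G=\frac{2(|U+v|^{p+1}-U^{p+1})}{p+1}-2U^p\operatorname{Re}v .\tag{4}$$

A *finite-energy solution* is a weakly continuous map $v:[0,\infty)\to\mathcal H$ that solves Eq. (3) in distributions away from $x=0$ and obeys $E(v(t))\le E(v(0))$. Its size near the soliton is measured by

$$\ell(t)=\int e^{-r}\left(|\nabla v|^2+|v|^2\right)dx .$$

**Theorem.** *Let $d=1$, $p\ge7$, or $d=2$, $p\ge5$.*

*(a) Every $v_0\in\mathcal H$ is the initial value of a finite-energy solution. Each such solution satisfies*
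$$c\|v(t)\|_{\mathcal H}^2\le E(v_0)\le C\left(\|v_0\|_{\mathcal H}^2+\|v_0\|_{\mathcal H}^{p+1}\right).$$

*(b) Every finite-energy solution satisfies*
$$\int_0^\infty\ell(t)\,dt\le C(p,E(v_0)),\tag{5}$$
*and there is $u_+\in H^1(\mathbb R^d)$ such that*
$$\lim_{t\to\infty}\left\|u(t)-e^{it}U-e^{it\Delta}u_+\right\|_{H^\nu}=0,\qquad 0\le\nu<1.\tag{6}$$
*In particular, $\|u(t)-e^{it}U\|_q\to0$ for $2<q<\infty$, and in 1D also for $q=\infty$.*

Part (a), Lyapunov stability, is an elementary consequence of convexity. Part (b) is the main result.

Singularities of the form (2) were classified by Véron [3]. The rigorous stability results closest to ours concern defects of finite strength. Orbital stability for the defocusing equation was proved for an attractive delta potential in 1D [4], and for point interactions in 2D and 3D [5] (see also Ref. [6]). Point interactions describe only the weaker singularities of Green-function type and exclude those in Eq. (2) [7]. Asymptotic stability with a delta potential has been proved for *small* solitons [8,9]. Time-periodic boundary forcing has been studied for the integrable cubic equation [10]. We know of no earlier asymptotic-stability theorem for the solitons (2), even for small perturbations.

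Several tools are borrowed. Subtracting a singular background from the energy is a known device [11]. Virial multipliers for Schrödinger equations go back to Ref. [12], and their use for small perturbations of coherent structures is developed in Ref. [13]. The interaction estimate of Section III A is that of Refs. [14,15] with a source added, and the smoothing bounds (23) and (28) are classical [16]. The new steps are the positivity of the virial for large perturbations of $U$, and the treatment of its low-frequency failure in 2D.

Section II derives the virial inequalities, dimension by dimension. Section III analyzes the radiation and completes the proof. Section IV concludes.

## II. Analytical considerations

### A. The setting common to 1D and 2D

#### 1. The soliton profile

Put $n(r)=-rU'/U$. In 1D,

$$U^{p-1}=\frac{1+\alpha}{\alpha\sinh^2(r/\alpha)},\qquad n=r\coth(r/\alpha),\qquad \alpha\le\tfrac13 .\tag{7}$$

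In 2D, where $\alpha\le1/2$, let $U_0=(\alpha/r)^\alpha$ and $V=\sinh^{-\alpha}(r/\alpha)$. The inequality $\sinh\xi\cosh\xi\ge\xi$ gives $\Delta V\le V+V^p$. Since $\Delta U_0=U_0^p$, the function $(U_0-1)_+$ is a subsolution. It lies below $V$, because $V\ge U_0e^{-r}\ge U_0-1$ for $r\le\alpha$. Solving on expanding annuli gives a positive radial solution between these barriers. Thus Eq. (2) holds, and

$$U^{p-1}\le\sinh^{-2}(r/\alpha).\tag{8}$$

For $\epsilon>0$, $(1+\epsilon)U$ is a supersolution. By the maximum principle, any decaying subsolution with the same leading singularity therefore lies below $U$. This proves uniqueness. Applied to $\lambda^\alpha U(\lambda r)$ with $\lambda>1$, it shows that $r^\alpha U$ is nonincreasing, that is, $n\ge\alpha$.

Next, the 2D profile obeys

$$rn'=n^2-r^2-r^2U^{p-1}\ge n^2-r^2-\tfrac14 .\tag{9}$$

The function $m=n-r-\frac12$ thus satisfies $rm'\ge m(m+2r+1)$. If it were positive somewhere, it would blow up at a finite radius. Hence, in both dimensions,

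$$\alpha\le n\le r+\tfrac12,\qquad U^{p-1}\le Cr^{-2},\qquad U\le Ce^{-r}\ \ (r\ge1).\tag{10}$$

#### 2. Pointwise inequalities

Let $\psi=1+v/U$ and $s=|\psi|$. Then $G=U^{p+1}g$ and $U\partial_UG=U^{p+1}h$, with the derivative taken at fixed $v$, where

$$g=\frac{2(s^{p+1}+p)}{p+1}-2\operatorname{Re}\psi,\qquad h=2(s^{p-1}-p)\operatorname{Re}\psi+2(p-1).$$

Young's inequality gives

$$g-|\psi-1|^2=\frac{2s^{p+1}+p-1}{p+1}-s^2\ge0,\qquad \frac{pg-h}{2}=\frac{ps^{p+1}+1}{p+1}-s^{p-1}\operatorname{Re}\psi\ge0.\tag{11}$$

By Taylor's formula, $G+U^{p+1}|h|\le C(r^{-2}|v|^2+|v|^{p+1})$.

The virial will involve $Q_\beta=(p-1)g+(\beta-1)h$. We claim that, for all $\psi\in\mathbb C$,

$$Q_\beta\ge|\psi-1|^2\times\begin{cases}1,&\alpha\le\beta\le1,\\ 0,&1<\beta\le2,\\ -e\alpha(\beta-1)^{p-1},&\beta>2.\end{cases}\tag{12}$$

In the first case, Eq. (11) gives $Q_\beta\ge(p\beta-1)g$, and $p\alpha-1>1$.

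In the other cases put $\gamma=\beta-1$. At fixed $s$, both sides of Eq. (12) are affine in $\operatorname{Re}\psi$, so it suffices to check $\psi=\pm s$. At $\psi=s$, both $g$ and $h=2(s^p-ps+p-1)$ are nonnegative. At $\psi=-s$, dropping positive terms gives

$$\tfrac12Q_\beta\ge\frac{p-1}{p+1}(s^{p+1}+p)-\gamma s^p .$$

For $\gamma\le1$ this is nonnegative, because

$$\max_s\Big(s^p-\frac{p-1}{p+1}s^{p+1}\Big)=\frac1{p+1}\Big(\frac p{p-1}\Big)^p\le\frac4{p+1}.$$

For $\gamma>1$ we use $s^2\le|\psi-1|^2$ and

$$\max_s\Big(\gamma s^{p-2}-\frac{p-1}{p+1}s^{p-1}\Big)=\frac{\gamma^{p-1}}{p-1}\Big(1+\frac{p-3}{(p-1)^2}\Big)^{p-2}\le\frac{e\gamma^{p-1}}{p-1}.$$

This proves Eq. (12).

#### 3. Existence and Lyapunov stability

Equation (11) gives $G\ge U^{p-1}|v|^2$. With Eq. (2) and the Sobolev embedding, this yields the bounds in part (a). The functional $E$ is convex and continuous on $\mathcal H$.

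Choose a sequence in $C_c^\infty(\mathbb R^d\setminus\{0\})$ that is dense in $\mathcal H$. Project Eq. (3), orthogonally in $L^2$, onto the span of its first $J$ members, and take initial values converging to $v_0$ in $\mathcal H$. The resulting Hamiltonian system conserves $E$. Its solutions $v_J$ are therefore global and uniformly bounded in $\mathcal H$.

The pairing of $v_J$ with each fixed member of the sequence is Lipschitz in $t$, uniformly in large $J$. A subsequence thus converges weakly in $\mathcal H$ for every $t$, and strongly in $L^q_{\rm loc}$ for $q<\infty$. The limit is weakly continuous and solves Eq. (3). It obeys the energy inequality by weak lower semicontinuity. This proves part (a).

From now on, $v$ is any finite-energy solution. Constants may depend on $p$ and $E(v_0)$, but not on the time $T$ or on the radius $R$ introduced below.

#### 4. The virial identity

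Suppose $iy_t+\Delta y=N$, with $y\in L^\infty_tH^1$ and $N\in L^\infty_tL^2$ locally. Put $\rho=|y|^2$ and $j=\operatorname{Im}(\bar y\nabla y)$. For a smooth compactly supported field $X$,

$$\begin{aligned}\rho_t&=-2\operatorname{div}j+2\operatorname{Im}(\bar yN),\\ \frac d{dt}\int X\cdot j&=\int 2\partial_kX_l\operatorname{Re}(\partial_k\bar y\,\partial_ly)+\tfrac12\nabla\operatorname{div}X\cdot\nabla\rho+\operatorname{Re}\big[\bar N(2X\cdot\nabla y+y\operatorname{div}X)\big].\end{aligned}\tag{13}$$

These standard identities hold at the stated regularity by mollification in $x$. They apply to $v$ away from the origin.

For $R\ge2$, take $X=a(r)x/r$ and $D=\operatorname{div}X$, where

$$a=\begin{cases}r,&r\le R,\\2R-R^2/r,&r>R,\end{cases}\qquad D=\begin{cases}\min(1,R^2/r^2),&d=1,\\2\min(1,R/r),&d=2.\end{cases}$$

Let $I=\operatorname{Im}\int\bar vX\cdot\nabla v$, so that $|I|\le CR$. Homogeneity of $G$ in $(U,v)$ gives $v\cdot\partial_vG=(p+1)G-U^{p+1}h$. Integrating the last term of Eq. (13) by parts, we obtain

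$$\dot I=\int\Big[2a'|v_r|^2+\frac{2a}{r^3}|v_\theta|^2+\frac{D'}2\,\partial_r|v|^2+\frac D2U^{p+1}Q_\beta\Big]dx,\qquad\beta=\frac{2an}{rD}.\tag{14}$$

The angular term is absent in 1D.

To justify this choice of $X$, smooth it and cut it off near $0$ and $\infty$. The cutoffs satisfy $|\nabla X|\le C$ and $|\nabla^2X|\le C/r$ uniformly near the origin. All integrands are then dominated by a multiple of $|\nabla v|^2+(1+r^{-2})|v|^2+|v|^{p+1}$. Hence Eq. (14), integrated in time, follows by dominated convergence.

For $r\le R$ we have $\beta=2n/d\ge\alpha$. For $r>R$ we have $\alpha\le\beta\le Cr^2$. By Eq. (12), the last term of Eq. (14) is at least $-W|v|^2$, where

$$W=\tfrac12De\alpha\,U^{p-1}(\beta-1)^{p-1}\mathbf 1_{\{\beta>2\}}.\tag{15}$$

For $r>R$, Eq. (10) gives $W\le Ce^{-2r}$. That region therefore costs at most $Ce^{-R}\ell$.

### B. The 1D model

It suffices to consider $x>0$. We first show that $W\le1/(4x^2)$ for $x\le R$.

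Since $x\coth(x/\alpha)\le x+1/3$, the condition $\beta>2$ forces $x>2/3$. There,

$$\gamma=\beta-1\le2x-1+\frac{4x}{e^{6x}-1}\le2x-0.9,\qquad \sinh^{-2}(x/\alpha)\le4.16\,e^{-2x/\alpha}.$$

Elementary maximization gives

$$\gamma e^{-4x/5}\le\frac{5}{2e}e^{-0.36}<0.65,\qquad \big(xe^{-3x/5}\big)^2\le\Big(\frac5{3e}\Big)^2<0.38 .$$

Using $2/\alpha\ge6$ and $2e(1+\alpha)\cdot4.16<31$, we find

$$4x^2W\le31\,x^2(\gamma e^{-x})^{6}\le31\cdot0.38\cdot0.65^6<1 .$$

Hardy's inequality now gives $\int_0^RW|v|^2\le\int_0^R|v_x|^2$.

On $x>R$, integration by parts gives

$$\int_R^\infty\frac{D'}2(|v|^2)_x=\frac{|v(R)|^2}R-3\int_R^\infty\frac{R^2}{x^4}|v|^2 .$$

Expanding $\int_R^\infty a'|v_x-v/x|^2\ge0$ gives

$$2\int_R^\infty\frac{R^2}{x^4}|v|^2\le\int_R^\infty a'|v_x|^2+\frac{|v(R)|^2}R .$$

So the derivative terms of Eq. (14) contribute at least $\frac12\int_R^\infty a'|v_x|^2-|v(R)|^2/(2R)$ on $x>R$. Finally, $|v(R)|^2\le R\int_0^R|v_x|^2$. Adding the two half-lines,

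$$\dot I\ge\tfrac12P-Ce^{-R}\ell,\qquad P=\int a'|v_x|^2dx .\tag{16}$$

Because $|v(x)|^2\le|x|(1+x^2)P$, we have $\ell\le CP$. Fixing a large $R$ and integrating in time proves Eq. (5) in 1D.

### C. The 2D model

In the plane, Hardy's inequality is unavailable, and the repulsive core of the soliton takes its place. Put

$$P=\int a'|\nabla v|^2dx+\int_{r<1/2}U^{p-1}|v|^2dx .$$

Define $r_0$ by $\ln[1/(2r_0)]=17/(8\alpha^2)$. Equations (9) and (10) give

$$\int_{r_0}^{1/2}U^{p-1}r\,dr=\int_{r_0}^{1/2}\Big(\frac{n^2}r-r-n'\Big)dr\ge\frac{17}8-\frac18-1=1 .$$

On almost every ray there is therefore a point of $[r_0,1/2]$ at which $|v|^2\le\int_0^{1/2}U^{p-1}|v|^2s\,ds$. Integrating outward from that point and using the Cauchy–Schwarz inequality, we obtain for $r\ge1/2$

$$|v(r,\theta)|^2\le\kappa(r)\Big[\int_0^r|v_s|^2s\,ds+\int_0^{1/2}U^{p-1}|v|^2s\,ds\Big],\qquad\kappa=1+\frac{17}{8\alpha^2}+\ln2r .\tag{17}$$

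Since $a'\ge(1+r^2)^{-1}$, this implies $\ell\le CP$.

**The disk $r\le R$.** Here $\beta=n\le r+1/2$. For $r<1/2$, the first case of Eq. (12) bounds the last term of Eq. (14) below by $U^{p-1}|v|^2$.

The weight $W$ vanishes unless $r>3/2$. There, with $\xi=r-1/2$ and $q=\xi e^{-r}\le e^{-3/2}$, Eq. (8) gives

$$W\le11\alpha\,q^{2/\alpha},\qquad\kappa\le\alpha^{-2}\Big(\frac52+\frac\xi4\Big).$$

Moreover, $\alpha^{-1}q^{2/\alpha-4}\le\alpha^{-1}e^{-3(1/\alpha-2)}\le2$. Hence

$$\int_0^RW\kappa\,r\,dr\le22e^{-2}\int_0^\infty\xi^4e^{-4\xi}\Big(\frac52+\frac\xi4\Big)\Big(\xi+\frac12\Big)d\xi=22e^{-2}\cdot\frac{15}{128}<\frac12 .$$

By Eq. (17), the negative term is at most half of $\int_{r<R}|\nabla v|^2+\int_{r<1/2}U^{p-1}|v|^2$.

**The exterior $r>R$.** Let $w(t,r)$ be the angular mean of $e^{it}v$, and write $e^{it}v=w+v_\perp$. Integration by parts gives

$$\int_{r>R}\frac{D'}2\partial_r|v|^2dx=\int_0^{2\pi}\Big[|v(R,\theta)|^2-\int_R^\infty\frac R{r^2}|v|^2dr\Big]d\theta\ge B-\int_{r>R}\frac R{r^3}|v_\perp|^2dx,$$

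where

$$B=2\pi\int_R^\infty\big(|w(t,R)|^2-|w(t,r)|^2\big)\frac{R\,dr}{r^2}.\tag{18}$$

By Wirtinger's inequality, the $v_\perp$ term is absorbed by the angular term of Eq. (14). The remaining coefficient of $|v_\theta|^2$ is $(2a-R)r^{-3}\ge a'r^{-2}$.

Collecting the estimates, for all sufficiently large $R$,

$$\dot I\ge\tfrac12P-Ce^{-R}\ell+B\ge\tfrac14P+B .\tag{19}$$

The term $B$ has no sign. We control its time integral in Section III B.

### D. The 3D model

Reference [1] also proposes a cubic singular soliton in 3D. It is excluded by a known theorem of Brezis and Véron [17]. That theorem implies that a real solution of $\Delta U=U+U^3$, locally bounded in $\mathbb R^3\setminus\{0\}$, extends to a regular solution across the origin. If it decays at infinity, it then vanishes by the maximum principle. Consistently with this, the factor $\sqrt{\ln(r/r_0)}$ in the asymptotic formula of Ref. [1] is not real for small $r$.

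Our theorem thus covers those fundamental solitons of the conservative pure-power models of Ref. [1] that exist.

## III. Emission of radiation

### A. The field outside the core

Fix a smooth radial cutoff $\chi$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Then $y=\chi e^{it}v$ satisfies, on all of $\mathbb R^d$,

$$iy_t+\Delta y=f(y)+S,$$
$$S=e^{it}\big\{\chi[f(U+v)-f(U)]-\chi^pf(v)+2\nabla\chi\cdot\nabla v+v\Delta\chi\big\}.$$

We have $|f(U+v)-f(U)-f(v)|\le C(U^{p-1}|v|+U|v|^{p-1})$. Hence $|S|\le Ce^{-r}(|\nabla v|+|v|+|v|^p)$. The Sobolev embedding and the bound on $\|v\|_{H^1}$ give

$$\|e^{r/2}S\|_2^2\le C\ell .\tag{20}$$

Let $b$ be the convolution of $|x|$ with a normalized Gaussian. It is even and convex, and $|\nabla b|\le1$. With $\rho$ and $j$ built from $y$, the quantity $\mathcal M=\int(\nabla b*\rho)\cdot j$ is bounded. Equation (13), extended to this bounded weight by the same mollification, gives

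$$\begin{aligned}\dot{\mathcal M}={}&2\iint\partial_k\partial_lb(x-x')\big[\operatorname{Re}(\partial_k\bar y\,\partial_ly)(x)\rho(x')-j_k(x)j_l(x')\big]\\&+\frac12\int\nabla(\Delta b*\rho)\cdot\nabla\rho+\frac{p-1}{p+1}\int(\Delta b*\rho)|y|^{p+1}+O(\ell).\end{aligned}$$

For the error we used $\|\nabla b*\rho\|_\infty\le\|\rho\|_1$ and $\|\Delta b*\rho\|_\infty\le\|\nabla\rho\|_1$. These bound the source terms by $C\int|S|(|y|+|\nabla y|)\le C\ell$, uniformly in the width of the Gaussian.

The first term is nonnegative after symmetrization in $x,x'$, because $|\omega\cdot j|\le\rho^{1/2}|\omega\cdot\nabla y|$ for real vectors $\omega$. The third is nonnegative too. As the Gaussian shrinks, the second increases to a positive multiple of $\Theta=\||\nabla|^{(3-d)/2}\rho\|_2^2$. Therefore

$$\int_0^T\Theta\,dt\le C\Big(1+\int_0^T\ell\,dt\Big).\tag{21}$$

In 1D, $\|y\|_\infty^6\le C\|\rho\|_1\|\rho_x\|_2^2\le C\Theta$. In 2D, the Gagliardo–Nirenberg and Sobolev inequalities give

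$$\|y\|_{2p-2}^{p-1}\le C\|y\|_8^4\|\nabla y\|_2^{p-5}\le C\Theta .$$

The assumptions on $p$ thus imply

$$\|f(y)\|_2\le C\Theta\quad(d=1,2),\qquad\|f(y)\|_1+\|\nabla f(y)\|_1\le C\Theta\quad(d=2).\tag{22}$$

### B. The axially symmetric mode in 2D

Put $Z(T)=\int_0^TP\,dt$ and $A(r)=\|w(\cdot,r)\|_{L^2(0,T)}$. We prove the following approximate maximum principle:

$$A(r)\le A(R)+\eta\quad(r\ge R),\qquad\eta=C\big(1+R^{-3/4}Z\big).\tag{$*$}$$

**Step 1: free waves.** Write $e^{it\Delta}\phi$ in polar Fourier variables and apply Plancherel's theorem in $t$. This gives

$$\sup_x\|e^{it\Delta}\phi(x)\|_{L^2_t}\le C\|\phi\|_2 .\tag{23}$$

For radial $\phi$, the same computation and $J_0(\xi)^2\le1/\xi$ give

$$\|e^{it\Delta}\phi(r)\|_{L^2_t}^2=c\int_0^\infty J_0(\lambda r)^2|\hat\phi|^2\lambda\,d\lambda\le\frac Cr\int_0^\infty|\hat\phi|^2d\lambda\le\frac Cr\|\phi\|_1\|\phi\|_2 .\tag{24}$$

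The last inequality follows by splitting the integral at $\lambda=\|\phi\|_2/\|\phi\|_1$.

For $r>R$ we have $iw_t+\Delta w=F+S_0$. Here $F$ and $S_0$ are the angular means of $f(y)$ and $S$, extended by zero to $r\le R$. Equation (22) gives $\|F\|_1\le C\Theta$ and $\|F\|_\infty\le R^{-1}\|\nabla f(y)\|_1\le C\Theta/R$. Hence $\|F\|_2\le CR^{-1/2}\Theta$. Define

$$w_1=\mathbf 1_{t>0}\,e^{it\Delta}w(0)-\mathbf 1_{t>T}\,e^{i(t-T)\Delta}w(T)-i\int_0^T\mathbf 1_{t>t'}\,e^{i(t-t')\Delta}F(t')\,dt' .$$

By Eqs. (21), (23), (24) and Minkowski's inequality,

$$\|w_1(\cdot,r)\|_{L^2(\mathbb R)}\le C+CR^{-3/4}\int_0^T\Theta\,dt\le C\big(1+R^{-3/4}Z\big),\qquad r\ge R.\tag{25}$$

**Step 2: the remainder.** The function $w_2=\mathbf 1_{[0,T]}w-w_1$ vanishes for $t<0$ and is bounded in $L^2_x$. For $r>R$ it solves $(i\partial_t+\Delta)w_2=\mathbf 1_{[0,T]}S_0$. Its traces are continuous in $r\ge R$ with values in $L^2_t$.

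For $\operatorname{Im}\tau>0$, the transform $\varphi=\int e^{i\tau t}w_2\,dt$ is therefore a radial $L^2$ solution of

$$(\Delta+\tau)\varphi=\Phi\quad(r>R),\qquad\Phi=\int_0^Te^{i\tau t}S_0\,dt .$$

Let $\mathsf H(r)=H_0^{(1)}(\sqrt\tau\,r)$ be the decaying homogeneous solution. We claim that $|\mathsf H|$ is nonincreasing.

For $\lambda>1$, consider the ratio $H_0^{(1)}(\lambda\zeta)/H_0^{(1)}(\zeta)$ in the closed first quadrant. The denominator has no zeros there [18, §15.7]. The ratio tends to $1$ at the origin and is bounded at infinity. On the imaginary axis its modulus is at most $1$, because $K_0$ decreases. On the real axis the same holds by Nicholson's formula [18, §13.73],

$$J_0^2(\zeta)+Y_0^2(\zeta)=\frac8{\pi^2}\int_0^\infty K_0(2\zeta\sinh s)\,ds .$$

The Phragmén–Lindelöf principle proves the claim.

Integrating $[r(\mathsf H\varphi'-\mathsf H'\varphi)]'=r\mathsf H\Phi$ from infinity gives

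$$\varphi(r)=\frac{\mathsf H(r)}{\mathsf H(R)}\varphi(R)-\int_R^r\frac{d\sigma}\sigma\int_\sigma^\infty\frac{\mathsf H(r)\mathsf H(s)}{\mathsf H(\sigma)^2}\,\Phi(s)\,s\,ds .$$

Both ratios have modulus at most $1$, so

$$|\varphi(r)|\le|\varphi(R)|+\int_R^\infty\ln(s/R)\,|\Phi(s)|\,s\,ds .$$

Take the $L^2$ norm along $\operatorname{Im}\tau=\epsilon$, apply Plancherel's theorem, and let $\epsilon\to0$. With Eq. (20), this gives

$$\|w_2(\cdot,r)\|_{L^2_t}\le\|w_2(\cdot,R)\|_{L^2_t}+Ce^{-R/4}Z^{1/2}.\tag{26}$$

Equations (25) and (26) prove $(*)$.

**Step 3: closing the estimate.** Equation (17) gives $A(R)^2\le CZ\ln R$. The measure $Rr^{-2}dr$ in Eq. (18) has total mass $1$, so $(*)$ gives

$$\int_0^TB\,dt\ge-2\pi\big(2\eta A(R)+\eta^2\big).$$

Integrating Eq. (19), we obtain $Z\le C(R+\eta\sqrt{Z\ln R}+\eta^2)$. Consequently,

$$Z(T)\le C_1\big(R+R^{-3/2}\ln R\;Z(T)^2\big),\tag{27}$$

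with $C_1$ independent of $R$ and $T$.

Choose $R$ so large that $4C_1^2R^{-1/2}\ln R<1$. Then Eq. (27) excludes the value $Z=2C_1R$. Since $Z$ is continuous and $Z(0)=0$, we have $Z(T)<2C_1R$ for all $T$. As $\ell\le CP$, this proves Eq. (5) in 2D.

### C. Convergence to the soliton and a free wave

In both dimensions, Eqs. (5) and (20)–(22) now give

$$f(y)\in L^1(0,\infty;L^2),\qquad e^{r/2}S\in L^2\big((0,\infty)\times\mathbb R^d\big).$$

In 2D, Duhamel's formula and the dual of Eq. (23) yield

$$\|e^{-it_2\Delta}y(t_2)-e^{-it_1\Delta}y(t_1)\|_2\le\int_{t_1}^{t_2}\|f(y)\|_2\,dt+C\int\|S(\cdot,x)\|_{L^2(t_1,t_2)}\,dx .$$

The right-hand side tends to zero as $t_1,t_2\to\infty$. Hence $y(t)-e^{it\Delta}u_+\to0$ in $L^2$ for some $u_+$.

In 1D, Eq. (23) is replaced, for odd $\phi$, by

$$\|e^{it\Delta}\phi(x)\|_{L^2_t}^2=c\int_0^\infty\frac{\sin^2\lambda x}\lambda|\hat\phi|^2d\lambda\le C|x|\,\|\phi\|_2^2 .\tag{28}$$

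Since $y$ vanishes near the origin, both $y_{\rm odd}$ and $\operatorname{sgn}(x)y_{\rm even}$ solve the Schrödinger equation with odd sources obeying the same bounds. The preceding argument shows that they approach free waves $e^{it\Delta}\phi_1$ and $e^{it\Delta}\phi_2$. The $L^2$ asymptotics $e^{it\Delta}\phi\simeq(2it)^{-1/2}e^{ix^2/4t}\hat\phi(x/2t)$ then give the same conclusion, with $u_+=\phi_1+\operatorname{sgn}(-i\partial_x)\phi_2$.

It remains to treat the core. For $\zeta\in C_c^\infty(\mathbb R^d\setminus\{0\})$, the function $\|\zeta v(t)\|_2^2$ is Lipschitz by Eq. (13) and integrable by Eq. (5). It therefore tends to zero. Also, $\int_{r<\epsilon}|v|^2\le\epsilon^2\|v\|_{\mathcal H}^2$. Thus $(1-\chi)v(t)\to0$ in $L^2$, which proves Eq. (6) for $\nu=0$.

The uniform $H^1$ bound gives $u_+\in H^1$, and interpolation gives Eq. (6) for $\nu<1$. The $L^q$ statements follow from the Sobolev embedding and the decay of free waves. The theorem is proved. ∎

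## IV. Conclusion

With the phase prescribed at the singular point, the 1D septimal and 2D quintic singular solitons attract every finite-energy solution, and the whole perturbation is radiated away. This includes 2D perturbations that break the axial symmetry. No use is made of the anti-Vakhitov–Kolokolov criterion.

The theorem also rules out persistent oscillations of any amplitude. If $v(t_m)\to v(0)$ in $L^2$ along a sequence $t_m\to\infty$, then $v(0)=0$, and the energy inequality gives $v\equiv0$. Periodic and quasiperiodic breathers on the soliton background therefore do not exist.

Part (b) applies to every finite-energy solution, so uniqueness for the initial-value problem is neither needed nor claimed. We have not proved Eq. (6) at $\nu=1$, nor treated the lower powers $1+4/d<p<3+4/d$, for which the soliton norm is also finite. A further problem is the evolution with a free central phase, suggested by the screening picture of Ref. [1], in which the final propagation constant would be selected by the dynamics.
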